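\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\XR}{X(\RR)}
\newcommand{\thei}{\sqrt{-1}\,}
\newcommand{\inv}{^{-1}}
\newcommand{\intf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Vertexes}{Vert}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Vanishing cycles and complex conjugation]
{Vanishing cycles of a double plane and complex conjugation}
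\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada found a basis of the second homology group of the resolved double plane
branching along a nodal real line arrangement, and determined its intersection matrix.
We give short proofs of both results.
The whole matrix is obtained from complex conjugation
and a single displacement along a vector field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To compute the periods of an algebraic surface, one needs concrete $2$-cycles
together with their intersection numbers; see~\cite{EJ} for an application to K3 surfaces.
For a double plane branching along a nodal real line arrangement,
Shimada~\cite{Shimada} attached a $2$-sphere to every bounded chamber.
He proved that these spheres and the exceptional curves form a basis of the second homology group,
and he calculated the intersection form in this basis.
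The spheres have corners and overlap along arcs and discs, and the calculation is long.
The aim of this paper is to give a short and self-contained proof of these results.

Let $\ell_1,\dots,\ell_N$ be distinct affine lines in $\RR^2$, where $N\ge 1$.
We assume that the arrangement is \emph{nodal}, meaning that each point lies on at most two of the lines.
Parallel lines are allowed.
We write $B$ for the union of the lines and $\PPP$ for the set of their crossing points.
Choose a real affine linear equation $\lambda_j$ for each $\ell_j$, and put
\[
f:=\lambda_1\cdots\lambda_N,\qquad
W:=\{\,(\omega,Q)\in\CC\times\CC^2\mid \omega^2=f(Q)\,\}.
\]
Let
\[
X\xrightarrow{\ \rho\ }W\xrightarrow{\ \pi\ }\CC^2
\]
be the minimal resolution followed by the projection.
The singular points of $W$ are ordinary nodes, one over each $P\in\PPP$.
Hence the curves $D_P:=(\pi\circ\rho)\inv(P)$ are disjoint Riemann spheres of self-intersection number $-2$.
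Their union is denoted by $D$.
Homology groups have coefficients in $\ZZ$,
and $\intf{\ ,\ }$ is the intersection form on $H_2(X)$ given by the complex orientation.

The closures of the components of $\RR^2\setminus B$ are called \emph{chambers}.
A bounded chamber $C$ is a convex polygon with vertex set $\Vertexes(C):=C\cap\PPP$.
Let $C^\circ$ be its interior, and put
\[
\Delta(C):=\text{the closure of $(\pi\circ\rho)\inv(C^\circ)$ in $X$}.
\]
We will see in Section~\ref{sec:real} that $\Delta(C)$ is a sphere with holes.
Its boundary consists of one circle $S_{C,P}:=\Delta(C)\cap D_P$ for each $P\in\Vertexes(C)$,
and this circle cuts $D_P$ into two closed hemispheres.
Hemispheres always carry the complex orientation.

\begin{definition}
Let $\gamma$ be an orientation of $\Delta(C)$.
Of the two hemispheres bounded by $S_{C,P}$,
exactly one induces on this circle the orientation opposite to that induced by $(\Delta(C),\gamma)$.
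It is called the \emph{capping hemisphere} and is denoted by $H_{C,\gamma,P}$.
The oriented topological $2$-sphere
\[
\Sigma(C,\gamma):=(\Delta(C),\gamma)\;\cup\bigcup_{P\in\Vertexes(C)}H_{C,\gamma,P}
\]
is called the \emph{vanishing cycle} over $C$.
\end{definition}

These are the cycles of~\cite{Shimada},
where $\Delta(C)$ is described as the preimage of the strict transform of $C$ in the blown-up plane.
Reversing $\gamma$ replaces each capping hemisphere by the other one. Therefore
\begin{equation}\label{eq:reverse}
[\Sigma(C,\gamma)]+[\Sigma(C,-\gamma)]=\sum_{P\in\Vertexes(C)}[D_P].
\end{equation}
The first result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.3]{Shimada}}]\label{thm:basis}
Choose any orientation $\gamma_C$ of $\Delta(C)$ for each bounded chamber $C$.
Then $H_2(X)$ is the free $\ZZ$-module on the classes $[\Sigma(C,\gamma_C)]$ and the classes $[D_P]$, $P\in\PPP$.
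\end{theorem}

Two distinct chambers are disjoint, or meet in a single point of $\PPP$, or share an edge.
If two bounded chambers satisfy $C\cap C'=\{P\}$, then $S_{C,P}=S_{C',P}$.

\begin{definition}
When $C\cap C'=\{P\}$, orientations $\gamma$ of $\Delta(C)$ and $\gamma'$ of $\Delta(C')$
are called \emph{coherent} if $H_{C,\gamma,P}\ne H_{C',\gamma',P}$.
\end{definition}

\begin{proposition}[{\cite[Proposition 1.5]{Shimada}}]\label{prop:coherent}
The orientations $\gamma_C$ can be chosen to be coherent
for all pairs of bounded chambers that meet in a single point.
\end{proposition}

The second and main result is the following.

\begin{theorem}[{\cite[Theorem 1.7]{Shimada}}]\label{thm:main}
Let $C\ne C'$ be bounded chambers,
and let $\gamma$ and $\gamma'$ be arbitrary orientations of $\Delta(C)$ and $\Delta(C')$.
Put $\Sigma:=\Sigma(C,\gamma)$ and $\Sigma':=\Sigma(C',\gamma')$.
\begin{enumerate}[{\rm (1)}]
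\item The number $\intf{[\Sigma],[D_P]}$ is $-1$ for $P\in\Vertexes(C)$, and $0$ for all other $P\in\PPP$.
\item If $C\cap C'$ is empty, then $\intf{[\Sigma],[\Sigma']}=0$.
\item If $C\cap C'$ is a point, then $\intf{[\Sigma],[\Sigma']}$ is $0$ when $\gamma$ and $\gamma'$ are coherent,
and $-1$ when they are not.
\item If $C\cap C'$ is an edge, then $\intf{[\Sigma],[\Sigma']}=-1$.
\item We have $\intf{[\Sigma],[\Sigma]}=-2$.
\end{enumerate}
Assertions {\rm (1)} and {\rm (5)} do not require a second chamber $C'$.
\end{theorem}

The proof of Theorem~\ref{thm:main} rests on two observations.
First, complex conjugation acts on vanishing cycles in a way that forces (1) and (4),
so nothing has to be moved to prove them.
Second, it is easier to intersect $\Sigma(C,\gamma)$ with $\Sigma(C,-\gamma)$ than with itself.
These two cycles have complementary caps, which can be separated \emph{inside} the curves $D_P$.
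What remains is the set of zeros of a tangent vector field on $\Delta(C)$.
This gives (5), and the same displacement gives (3).
The two observations replace Sections 4--8 of~\cite{Shimada}.

The basic tools are classical in real algebraic geometry.
The use of the eigenspaces of complex conjugation in the homology of a double plane,
and of $\sqrt{-1}$ times a tangent field to displace the real locus, goes back to Arnold~\cite{Arnold}.
For nodal branch curves, Viro~\cite{Viro} gave the rational intersection numbers
of the pieces of the real locus in the \emph{singular} double plane.
They are computed by means of vector fields and linking numbers at the singular points
in the work of Gilmer~\cite{Gilmer} and Finashin~\cite{Finashin1,Finashin2}.
Viro's formulas are the rational counterparts of (3) and (5); see Example~\ref{ex:Viro}.
We do not use them, and our argument needs no linking numbers and no normal framing of the caps.
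The way in which the caps are separated is reminiscent of
Kashiwara's index theorem for characteristic cycles~\cite{Kashiwara}.

In the proof of Theorem~\ref{thm:basis}, the retraction of $\CC^2$ onto $\RR^2$ is the one used in~\cite[Lemma 3.3]{Shimada}.
We lift it by a formula, and then replace the induction on chambers by excision.
The comparison of $X$ with $W$ is standard (see also~\cite{EJ}).
The orientations in our proof of Proposition~\ref{prop:coherent}
are the standard orientations of~\cite[Section 2.1]{Shimada}.

The plan of the paper is as follows.
Section~\ref{sec:real} describes the real structure of $X$ and proves Proposition~\ref{prop:coherent}.
Theorem~\ref{thm:basis} is proved in Section~\ref{sec:basis}.
Sections~\ref{sec:conj} and~\ref{sec:disp} contain the two observations above,
and Theorem~\ref{thm:main} is deduced from them in Section~\ref{sec:main}.
Section~\ref{sec:examples} gives two examples.

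\begin{remark}
According to~\cite[Remark 1.9]{Shimada}, a referee of that paper proposed proving (5) with a normal vector field.
That argument is not reproduced there and we have not seen it.
It may overlap with the case $C=C'$ of Lemma~\ref{lem:disp}.
\end{remark}

\section{The real structure}\label{sec:real}

\subsection{The sign of $f$}\label{subsec:sign}
The map $(\omega,Q)\mapsto(\thei\omega,Q)$ is an isomorphism over $\CC^2$
between the double planes defined by $f$ and by $-f$.
It identifies all the objects defined in Section~\ref{sec:intro}.
Hence we may always assume that $f\ge0$ on one given chamber.
Note that $f$ has opposite signs on two chambers that share an edge,
and the same sign on two chambers that meet in a single point.

\subsection{Local coordinates}\label{subsec:local}
The involution $(\omega,Q)\mapsto(\bar\omega,\bar Q)$ of $W$ lifts to an anti-holomorphic involution $c$ of $X$.
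Its fixed locus $\XR$ is a smooth real surface.
Near each point of $\XR$ there are holomorphic coordinates in which $c$ is the usual conjugation.
We call them \emph{real coordinates}.

Let $C$ be a bounded chamber on which $f\ge0$, and let $P\in\ell_j$ be a vertex of $C$.
Put $x:=\pm\lambda_j$, with the sign chosen so that $x\ge 0$ on $C$, and put $y:=f/x$.
The real polynomials $x,y$ are local coordinates of $\CC^2$ at $P$.
In these coordinates, $C$ is the quadrant $x,y\ge0$, and $W$ is given by $\omega^2=xy$.
The resolution of this node is covered by two charts with real coordinates $(x,t)$ and $(y,t')$,
where $t'=1/t$ and
\begin{equation}\label{eq:charts}
(x,y,\omega)=(x,\;xt^2,\;xt)=(yt'^2,\;y,\;yt').
\end{equation}
In the first chart we have
\begin{equation}\label{eq:local}
D_P=\{x=0\},\qquad \Delta(C)=\{(x,t)\in\RR^2\mid x\ge0\},
\end{equation}
and the second chart is symmetric to the first.
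For the chamber opposite to $C$ at $P$, the inequality in~\eqref{eq:local} becomes $x\le0$.

Away from $D$, the set $\Delta(C)$ is open in $\XR$,
because the chambers on which $f\ge0$ meet one another only in $\PPP$.
Thus $\Delta(C)$ is a compact smooth subsurface of $\XR$ with boundary $\Delta(C)\cap D$.
The circle $S_{C,P}$ is $D_P\cap\XR=\{t\in\RR\cup\{\infty\}\}$, and it is the same for $C$ and for the opposite chamber.

The space $\pi\inv(C)$ consists of two copies of $C$ glued along $\partial C$, so it is a $2$-sphere.
The map $\rho\colon\Delta(C)\to\pi\inv(C)$ contracts each boundary circle to a point and is a homeomorphism elsewhere.
Hence $\Delta(C)$ is a sphere with holes, and
\begin{equation}\label{eq:chi}
\chi(\Delta(C))=2-|\Vertexes(C)|.
\end{equation}
By Section~\ref{subsec:sign}, this proves the statements about $\Delta(C)$ and $S_{C,P}$
in Section~\ref{sec:intro} for all bounded chambers.

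\subsection{Proof of Proposition~\ref{prop:coherent}}
Let $(\xi,\eta)$ be the coordinates of $\CC^2$. The $2$-form
\[
\frac{d\xi\wedge d\eta}{\omega}=\frac{2\,d\xi\wedge d\omega}{f_\eta}=\frac{2\,d\omega\wedge d\eta}{f_\xi}
\]
is holomorphic and nowhere zero on $X\setminus D$.
The same holds along $D$, since~\eqref{eq:charts} gives $dx\wedge dy/\omega=2\,dx\wedge dt=2\,dt'\wedge dy$.
The form is real on $\XR$, so it orients $\XR$, and with it every $\Delta(C)$ with $f\ge0$ on $C$.
If two such chambers meet at $P$, then $\Delta(C)$ and $\Delta(C')$ lie on opposite sides of $S_{C,P}$ in $\XR$.
They therefore induce opposite orientations on this circle, and their capping hemispheres differ.
The remaining chambers are oriented in the same way, using $-f$ in place of $f$. \qed

\section{Proof of Theorem~\ref{thm:basis}}\label{sec:basis}

\begin{lemma}\label{lem:W}
We have $H_3(W)=0$, and the spheres $\pi\inv(C)$ over the bounded chambers $C$ form a basis of $H_2(W)$.
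\end{lemma}

\begin{proof}
For $Q\in\CC^2$ and $0\le s\le1$, put $Q_s:=\Real Q+\thei s\Imag Q$.
Since $\lambda_j$ is real and affine linear, we have $\lambda_j(Q_s)=\Real\lambda_j(Q)+\thei s\Imag\lambda_j(Q)$.
Hence $\lambda_j(Q_s)=0$ if $\lambda_j(Q)=0$.
Otherwise the ratio $\lambda_j(Q_s)/\lambda_j(Q)$ has non-negative real part and absolute value at most $1$.
For $(\omega,Q)\in W$, we use principal square roots to define
\[
\omega_s:=\omega\prod_{j=1}^N\sqrt{\lambda_j(Q_s)/\lambda_j(Q)}\quad\text{if $\omega\ne0$},
\qquad \omega_s:=0\quad\text{if $\omega=0$}.
\]
Then $\omega_s^2=f(Q_s)$, and $\omega_s$ is continuous in $(\omega,Q,s)$ because $|\omega_s|\le|\omega|$.
Thus $(\omega,Q)\mapsto(\omega_s,Q_s)$ is a deformation retraction of $W$ onto $K:=\pi\inv(\RR^2)$.

The polyhedron $K$ is the union of the graphs $K_\pm$ of the continuous functions $\pm\sqrt f$ on $\RR^2$,
where $\sqrt f$ takes values in $\RR_{\ge0}\cup\thei\RR_{\ge0}$.
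These are two copies of $\RR^2$ glued along $B$.
Since $K_-$ is contractible, excision gives, for $k\ge2$,
\[
H_k(W)\cong H_k(K)\cong H_k(K,K_-)\cong H_k(\RR^2,B)\cong\bigoplus_C H_k(C,\partial C),
\]
where $C$ runs through all chambers.
For unbounded $C$ the summand vanishes, since $C$ and the components of $\partial C$ are contractible.
For bounded $C$ it vanishes when $k=3$, and when $k=2$ it is infinite cyclic and generated by the image of $[\pi\inv(C)]$.
\end{proof}

Collapsing $D$ in $X$ and collapsing $\Sing W$ in $W$ produce the same space.
Hence $H_k(X,D)\cong H_k(W,\Sing W)\cong H_k(W)$ for $k\ge2$.
As $H_3(W)=0$ and $H_1(D)=0$, the homology sequence of the pair $(X,D)$ reads
\[
0\longrightarrow\bigoplus_{P\in\PPP}\ZZ[D_P]\longrightarrow H_2(X)\xrightarrow{\ \rho_*\ }H_2(W)\longrightarrow0.
\]
The map $\rho\colon\Sigma(C,\gamma_C)\to\pi\inv(C)$ contracts the caps and is a homeomorphism elsewhere, so it has degree $\pm1$.
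By Lemma~\ref{lem:W}, the classes $[\Sigma(C,\gamma_C)]$ are therefore mapped to a basis of $H_2(W)$.
This proves Theorem~\ref{thm:basis}. \qed

\section{Complex conjugation}\label{sec:conj}

The involution $c$ preserves the orientation of $X$, because $\dim_\CC X=2$.
Hence $\tau:=-c_*$ is an isometry of $H_2(X)$.

\begin{lemma}\label{lem:conj}
The isometry $\tau$ fixes every $[D_P]$, and it fixes $[\Sigma(C,\gamma)]$ if $f\le0$ on $C$.
If $f\ge0$ on $C$, then every $\tau$-invariant class $\alpha$ satisfies
\begin{equation}\label{eq:half}
2\,\intf{[\Sigma(C,\gamma)],\alpha}=\sum_{P\in\Vertexes(C)}\intf{[D_P],\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
The map $c$ preserves $D_P$ and reverses its orientation, so $\tau[D_P]=[D_P]$.
It also preserves $\Delta(C)$.
Thus the cycle $-c(\Sigma(C,\gamma))$ consists of $\Delta(C)$, oriented by $-c_*\gamma$,
and of hemispheres with their complex orientations.
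Since it has no boundary, these hemispheres are the capping ones. Therefore
\[
\tau[\Sigma(C,\gamma)]=[\Sigma(C,-c_*\gamma)].
\]
If $f\le0$ on $C$, then $\omega$ is purely imaginary over $C$,
and $c$ is the reflection of the sphere $\pi\inv(C)$ that exchanges the two copies of $C$.
Hence $c_*\gamma=-\gamma$, and $[\Sigma(C,\gamma)]$ is fixed by $\tau$.
If $f\ge0$ on $C$, then $c$ is the identity on $\Delta(C)$, and $\tau[\Sigma(C,\gamma)]=[\Sigma(C,-\gamma)]$.
The two classes on the left of~\eqref{eq:reverse} then have the same intersection number with $\alpha$,
which gives~\eqref{eq:half}.
\end{proof}

\section{Displacement}\label{sec:disp}

We use the Poincar\'e--Hopf theorem in the following form~\cite[\S6]{Milnor}.
A compact surface $F$ carries a vector field that has only non-degenerate zeros
and is the outward normal along $\partial F$.
The indices of its zeros, that is, the signs of the Jacobian determinants, add up to $\chi(F)$.

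\begin{lemma}\label{lem:disp}
Let $C$ and $C'$ be bounded chambers, possibly equal, on which $f\ge0$.
Suppose that $H_{C,\gamma,P}\ne H_{C',\gamma',P}$ for every common vertex $P$. Then
\[
\intf{[\Sigma(C,\gamma)],[\Sigma(C',\gamma')]}=
\begin{cases}
0&\text{if $C\ne C'$},\\
\chi(\Delta(C))&\text{if $C=C'$}.
\end{cases}
\]
\end{lemma}

\begin{proof}
We write $\Sigma$, $\Delta$, $H_P$ for the objects attached to $(C,\gamma)$,
and $\Sigma'$, $\Delta'$ for those attached to $(C',\gamma')$.

Take a vector field on $\Delta$ as above, and turn it through a right angle.
We choose the sense of rotation so that the resulting field $u$ runs along $\partial\Delta$
against the orientation induced by $\gamma$.
The set $Z$ of zeros of $u$ is finite and disjoint from $D$.
The zeros are non-degenerate, and their indices add up to $\chi(\Delta)$.
By the definition of $H_P$, the field $u$ runs along $\partial H_P$ in the positive direction.
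Hence $\thei u$ is tangent to $D_P$ there and points into $H_P$.

Extend $\thei u$ to a compactly supported smooth vector field $v$ on $X$ that is tangent to $D$.
To do this, cover $\Delta$ by small charts with real coordinates $z$, using the charts~\eqref{eq:charts} along $\partial\Delta$.
In each of them, extend $u$ smoothly to the real points and take the field $\thei u(\Real z)$,
which is tangent to $D$ by~\eqref{eq:local}.
Then apply a partition of unity.

Let $g_s$ be the flow of $v$. It preserves each $D_P$ and $X\setminus D$, and it fixes $Z$ pointwise.
We determine $g_s(\Sigma)\cap\Sigma'$ for small $s>0$.

The cap $g_s(H_P)$ lies in the open hemisphere $H_P\setminus\partial H_P$, because $v$ points inward along $\partial H_P$.
By the hypothesis, $\Sigma'\cap D_P$ is either empty or the other closed hemisphere.
So the displaced caps do not meet $\Sigma'$.

The remaining part $g_s(\Delta\setminus D)$ avoids $D$, and can meet $\Sigma'$ only in $\Delta'\subset\XR$.
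In real coordinates, the function $\Imag g_s(a)$ of $s$ and $a\in\Delta$ is smooth and vanishes at $s=0$,
where its $s$-derivative is $u(a)$. Hence
\[
s\inv\Imag g_s\longrightarrow u\qquad(s\to0)
\]
in the $C^1$ topology on compact sets.
For small $s>0$, the function $\Imag g_s$ on $\Delta$ thus has no zeros outside small neighborhoods of the points $p\in Z$.
On each of these neighborhoods it is injective, and the sign of its Jacobian determinant is the index of $u$ at $p$.
Since $g_s(p)=p$, it follows that $g_s(\Delta)$ meets $\XR$ exactly in $Z$, and does so transversally.
Altogether we have
\[
g_s(\Sigma)\cap\Sigma'=Z\cap\Delta'.
\]
If $C\ne C'$, then $\Delta\cap\Delta'\subset D$, and this set is empty.

If $C=C'$, then this set is $Z$, and the hypothesis means that $\gamma'=-\gamma$.
Let $z_k=a_k+\thei b_k$ $(k=1,2)$ be real coordinates at $p\in Z$.
If $\Delta$ and $g_s(\Delta)$ are both oriented by $\gamma$, and $X$ is oriented by $(a_1,a_2,b_1,b_2)$,
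then the local intersection number at $p$ is the sign of the Jacobian determinant of $\Imag g_s$, that is, the index of $u$.
Passing to the complex orientation $(a_1,b_1,a_2,b_2)$ changes the sign once,
and passing from $\gamma$ to $\gamma'$ on $\Delta$ changes it back.
The local intersection numbers of $g_s(\Sigma)$ and $\Sigma'$ therefore add up to $\chi(\Delta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Section~\ref{subsec:sign}, we may assume that $f\ge0$ on $C$.

\subsection*{Assertion (1)}
Apply~\eqref{eq:half} to $\alpha=[D_P]$.
The right-hand side is $-2$ if $P\in\Vertexes(C)$, and $0$ otherwise.

\subsection*{Assertion (2)}
The cycles $\Sigma$ and $\Sigma'$ lie over $C$ and $C'$, so they are disjoint.

\subsection*{Assertion (3)}
Here $f\ge0$ on $C'$, and the coherent case is given by Lemma~\ref{lem:disp}.
In the other case $\gamma$ and $-\gamma'$ are coherent, so that $[\Sigma]$ is orthogonal to $[\Sigma(C',-\gamma')]$.
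By~\eqref{eq:reverse} and (1), we get
\[
\intf{[\Sigma],[\Sigma']}=\sum_{P\in\Vertexes(C')}\intf{[\Sigma],[D_P]}=-1.
\]

\subsection*{Assertion (4)}
Here $f\le0$ on $C'$, so~\eqref{eq:half} applies to $\alpha=[\Sigma']$.
The two chambers have exactly two common vertices.
Assertion (1) for $C'$ then gives $2\,\intf{[\Sigma],[\Sigma']}=-2$.

\subsection*{Assertion (5)}
Put $n:=|\Vertexes(C)|$.
Lemma~\ref{lem:disp} and~\eqref{eq:chi} give $\intf{[\Sigma],[\Sigma(C,-\gamma)]}=2-n$.
By~\eqref{eq:reverse} and (1), we get
\[
\intf{[\Sigma],[\Sigma]}=-n-(2-n)=-2.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Examples}\label{sec:examples}

\begin{example}
For three lines bounding a triangle $C$, the basis $-[\Sigma(C,\gamma)]$, $[D_P]$ $(P\in\PPP)$
identifies $H_2(X)$ with the negative-definite root lattice $D_4$.
For four lines bounding a parallelogram $C$, the same classes have the affine Dynkin diagram $\widetilde D_4$,
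and the radical of the intersection form is generated by $2[\Sigma(C,\gamma)]-\sum_P[D_P]$.
\end{example}

\begin{example}\label{ex:Viro}
Choose the orientations as in Proposition~\ref{prop:coherent}, and consider the rational classes
\[
e_C:=[\Sigma(C,\gamma_C)]-\frac12\sum_{P\in\Vertexes(C)}[D_P].
\]
By Theorem~\ref{thm:main}, they are orthogonal to every $[D_P]$, and
\[
\intf{e_C,e_C}=\frac{|\Vertexes(C)|}{2}-2.
\]
For $C\ne C'$, the number $\intf{e_C,e_{C'}}$ is $1/2$ if $C\cap C'$ is a point, and $0$ otherwise.
For chambers on which $f\ge0$, these values agree with Viro's formulas as stated in~\cite[Section 3.1]{Finashin1}.
\end{example}

\end{document}
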